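\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Linear versus NP-hard: complexity dichotomies for constraint satisfaction over algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify constraint satisfaction problems whose domain is an algebraic group and whose constraint language consists of the group operation and finitely many relations given by polynomials. If the relations are Zariski closed, then the problem is NP-hard or it coincides with a linear problem over the abelianisation of the group. This yields a dichotomy between P and NP-hard for every real or complex algebraic group, for every finitely generated linear group, and for the additive group of every field of characteristic zero.

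For compact Lie groups, complex reductive groups and abelian varieties, the dichotomy extends to all relations that are first-order definable in the underlying field. Over $(\C;+)$ a third behaviour appears: every such problem is NP-hard or reduces to polynomial identity testing, and one of them is complete for identity testing.
\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks whether variables can be given values so that a list of constraints is satisfied, each constraint using a relation from a fixed finite language. Over finite domains every such problem is in P or NP-complete. This was conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. Over infinite domains there is no general dichotomy~\cite{BG}, and one has to look for natural classes that admit one.

Bodirsky, Jonsson and von Oertzen~\cite{BJO} began the systematic classification of CSPs over infinite algebraic structures by proving a dichotomy for the first-order expansions of $(\Q;+)$ and for their affine variant. Dichotomies are now known for semilinear expansions of addition~\cite{JT16}, for first-order expansions of $(\Z;+)$ with the constant $1$ available in definitions~\cite{BMMM}, and for $\omega$-categorical abelian groups with disequality~\cite{BQ}. The closest result for nonlinear constraints is due to Jonsson and Thapper~\cite{JT18}, who classify languages of algebraic varieties over the additive group of the reals. Each of these results concerns abelian groups of a particular kind.

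Goldmann and Russell~\cite{GR} classified systems of equations over finite groups. Larrauri and \v Zivn\'y~\cite{LZ} extended this to promise equations, Larrauri, Mottet and \v Zivn\'y~\cite{LMZ} allowed arbitrary additional relations and a finitely generated promise, and Jamesson~\cite{Jam} treated further classes of algebras. In this line of work, the structure in which a solution is sought is finite.

This article treats infinite groups, commutative or not, with nonlinear constraints. Let the language consist of the group operation and finitely many further relations. We prove the following.
\begin{itemize}
\item Let $G$ be any subgroup of an algebraic group over any field, and let the relations be Zariski closed. Then the CSP is NP-hard, or it does not change when we abelianise $G$ and replace each relation by the coset it generates (Theorem~\ref{thm:closed}). It is therefore in P or NP-hard for all real and complex algebraic groups, all finitely generated linear groups, and the additive groups of all fields of characteristic zero (Corollary~\ref{cor:closed}). For complex varieties, a regular Mal'tsev operation can take the place of the group operation (Corollary~\ref{cor:maltsev}).
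\item The dichotomy holds for \emph{all} semialgebraic relations over a compact Lie group. It also holds for \emph{all} constructible relations over a complex algebraic group whose abelianisation contains no additive group, such as $\mathrm{GL}_n(\C)$, a torus or an abelian variety (Theorem~\ref{thm:torsion}).
\item Every expansion of $(\C;+)$ by relations definable in the field $\C$ has a CSP that is NP-hard or reduces to polynomial identity testing (Theorem~\ref{thm:add}). Unless $\mathrm{NP}=\mathrm{RP}$, this class has a dichotomy between P and NP-hard if and only if identity testing is in P (Corollary~\ref{cor:pit}).
\end{itemize}
Since $(\Q;+)$ and $(\C;+)$ are elementarily equivalent, the expansions of $(\Q;+)$ in~\cite{BJO} correspond to the linear, parameter-free part of the last class.

All hardness results come from one lemma, which selects a bounded set of coordinates in each polymorphism and then reduces from Label Cover. This scheme is standard for promise CSPs~\cite{BBKO}. The idea of using small sets of coordinates, only few of which can be pairwise disjoint, appears in~\cite{BWZ}, and our coset criterion has the same form as the one in~\cite{LMZ} for finite targets. The new point is that the bounds come from a chain condition on algebraic families of closed sets. The lemma therefore needs no finiteness, $\omega$-categoricity or constants.

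Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:tract} gives the algorithms. Closed relations are classified in Section~\ref{sec:closed}, and first-order definable relations in Section~\ref{sec:fo}. Section~\ref{sec:concl} describes the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

A \emph{template} is a relational structure $\Gamma$ with finitely many relations. A formula is \emph{primitive positive} (pp) if it is an existentially quantified conjunction of atomic formulas, and $\CSP(\Gamma)$ is the set of pp-sentences true in $\Gamma$. The template is fixed, so the coefficients that define its relations need not be computable. NP-hardness refers to polynomial-time many-one reductions, and an NP-hard CSP need not belong to NP. We repeatedly use the fact that adding a pp-definable relation does not change the complexity of a CSP.

We write $\Delta[A]$ for the substructure of $\Delta$ induced on $A$. We say that $\Delta$ \emph{maps locally} to $\Gamma$ if $\Delta[A]$ has a homomorphism to $\Gamma$ for every finite $A$. This is equivalent to $\CSP(\Delta)\subseteq\CSP(\Gamma)$, and also to the existence of a homomorphism from $\Delta$ to an ultrapower $\Gamma^*$ of $\Gamma$.

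A ternary operation $m$ is \emph{Mal'tsev} if $m(x,y,y)=x=m(y,y,x)$. Operations and maps are applied to tuples componentwise. On a group $G$ we always take $m(x,y,z)=xy^{-1}z$. A \emph{group template} is a template with domain $G$ that contains the graph of $m$. This graph is pp-definable from the graph of multiplication, by $\exists u\,(uy=x\wedge uz=w)$, so we regard every expansion of $(G;\cdot)$ as a group template.

For $R\subseteq G^n$, let $R^+=\{m(a,b,c)\mid a,b,c\in R\}$, and let $R^\infty$ be the closure of $R$ under $m$. If $R$ is non-empty, then $R^\infty$ is the coset generated by $R$. Let $\pi\colon G\to G^{\ab}=G/[G,G]$ be the quotient map. A group template $\Gamma$ with relations $R$ gives the structures
\[
\Gamma^+=(G;R^+),\quad \Gamma^\infty=(G;R^\infty),\quad
\Gamma^{\ab}=(G^{\ab};\pi(R)),\quad \Gamma^{\lin}=(G^{\ab};\pi(R^\infty)).
\]
There are homomorphisms $\Gamma\to\Gamma^{\ab}\to\Gamma^{\lin}$.

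\paragraph{Example.}
Let $\Gamma=(\C;+,\{1\},\{\sqrt2,\sqrt3\})$. A $\Q$-linear map that fixes $1$ and $\sqrt2$ and sends $\sqrt3$ to $\sqrt2$ is a homomorphism $\Gamma^{\lin}\to\Gamma$, and $\CSP(\Gamma)$ is in P. If $\{\sqrt2,\sqrt3\}$ is replaced by $\{2,3\}$, the problem is NP-hard. So the complexity cannot be read off from the geometric shape of the relations alone.

\medskip
Varieties need not be affine or irreducible. For a variety $X$ over a field $K$ and $D\subseteq X(K)$, a relation on $D$ is \emph{closed} if it is the intersection of $D^n$ with a Zariski closed subset of $X(K)^n$. The words closure and dense refer to the Zariski topology. \emph{Definable} means first-order definable in the field with parameters, that is, constructible over $\C$ and semialgebraic over $\R$. Compact Lie groups are taken to be closed subgroups of unitary groups, and so are real algebraic.

We use the following standard facts~\cite{Marker,BCR,Milne,HM}.
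\begin{itemize}
\item Over an algebraically closed field of characteristic zero, a dense constructible subset of an irreducible variety contains a non-empty open set, constructible subgroups are closed, and definable functions are piecewise rational. The finite members of a definable family have bounded size. Closed subgroups of $K^n$ are linear subspaces.
\item Definable sets over $\R$ and $\C$ are finite unions of connected $C^1$ submanifolds.
\item The commutator subgroup of a complex algebraic group or of a compact Lie group is closed.
\item A commutative complex algebraic group has finitely many points of each finite order. If it has no algebraic subgroup isomorphic to $(\C;+)$, then torsion points are dense in every closed subgroup of each of its powers.
\end{itemize}

A \emph{Label Cover} instance with alphabet $[k]=\{1,\dots,k\}$ is a bipartite graph with a map $\sigma_{uv}\colon[k]\to[k]$ on each edge $(u,v)$. A labelling $\lambda$ of the vertices satisfies this edge if $\sigma_{uv}(\lambda(u))=\lambda(v)$.

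\begin{theorem}[from~\cite{ALMSS,Raz}]\label{thm:lc}
For every $\varepsilon>0$ there is a $k$ such that it is NP-hard to distinguish Label Cover instances over $[k]$ in which all edges can be satisfied from those in which no labelling satisfies an $\varepsilon$-fraction of the edges.
\end{theorem}

Finally, ACIT is the problem of deciding whether a division-free arithmetic circuit over $\Z$ computes the zero polynomial. It is in coRP~\cite{IM}, and it is polynomial-time equivalent to its restriction to circuits without variables~\cite{ABKM}.

\section{Tractability}\label{sec:tract}

We need two algorithms. The first solves $\CSP(\Gamma^{\lin})$ by linear algebra.

\begin{lemma}\label{lem:mixed}
Fix a field $K$ of characteristic zero and a finite set $E\subseteq K$. One can decide in polynomial time whether a system of linear equations with coefficients in $E$ is solvable, where some unknowns range over $K$ and the others over $\Z$.
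\end{lemma}
\begin{proof}
Once the integer unknowns are fixed, solvability over $K$ and over $\Q(E)$ are equivalent. The field $\Q(E)$ is a finite extension of some $\Q(t_1,\dots,t_r)$. Expanding in a basis and clearing a fixed denominator, we obtain a system $Ax+By=c$ with entries in a fixed finite subset of $\Z[t_1,\dots,t_r]$. Here $x$ ranges over $\Q(t_1,\dots,t_r)$ and $y$ over $\Z$.

As $r$ is fixed, all minors of $A$ have polynomial size. Fraction-free elimination therefore computes, in polynomial time, a polynomial matrix $N$ whose rows span the left kernel of $A$. The system is solvable if and only if $N(By-c)=0$ has an integer solution. Comparing coefficients of monomials turns this into a system of linear Diophantine equations of polynomial size, which can be decided in polynomial time~\cite{Sch}.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $\Gamma$ be a group template over $G$. Then $\CSP(\Gamma^{\lin})$ is in P in each of the following cases.
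\begin{enumerate}
\item $G^{\ab}$ is finitely generated.
\item $G$ is a Lie group with finitely many components, and each relation is a finite union of connected $C^1$ submanifolds.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a subgroup of a real vector space \emph{tame} if it is the sum of a linear subspace and a finitely generated group. It suffices to find a surjective homomorphism $\Phi\colon\R^d\times\Z^s\to G^{\ab}$ under which the preimage of every non-empty relation of $\Gamma^{\lin}$ is a coset of a tame group. Indeed, after equalities between variables have been eliminated, each constraint can then be written with fresh real and integer parameters, and Lemma~\ref{lem:mixed} applies. In the first case we can take $d=0$.

In the second case, let $G^0$ be the identity component, $\mathfrak g$ its Lie algebra, and $\mathfrak a=\mathfrak g/[\mathfrak g,\mathfrak g]$. The abelianisation of the universal cover of $G^0$ is $\mathfrak a$. Hence $(G^0)^{\ab}=\mathfrak a/\Lambda$, where $\Lambda$ is an image of the fundamental group of $G^0$ and so is finitely generated. For the finite group $Q=G/G^0$, the five-term exact sequence of group homology~\cite{Brown} gives
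\[
H_2(Q)\longrightarrow
\mathfrak a\Big/\Big(\Lambda+\sum_{g\in G}(\mathrm{Ad}\,g-1)\mathfrak a\Big)
\longrightarrow G^{\ab}\longrightarrow Q^{\ab}\longrightarrow0 .
\]
Since $H_2(Q)$ is finite, the induced map $\theta\colon\mathfrak a\to G^{\ab}$ has a tame kernel, and its image has finite index. Adding finitely many generators extends $\theta$ to a surjection $\Phi\colon\mathfrak a\times\Z^s\to G^{\ab}$. Its kernel is tame because $\ker\Phi/\ker\theta$ embeds in $\Z^s$.

Let $\omega$ be the left Maurer--Cartan form of $G^n$, projected to $\mathfrak a^n$. For a piecewise $C^1$ path $\gamma$ from $x$ to $y$ we have $\pi(y)-\pi(x)=\theta(\int_\gamma\omega)$. Let $P\subseteq G^n$ be a connected submanifold, and let $W$ be the span of the values of $\omega$ on tangent vectors of $P$. Then all differences of points of $\pi(P)$ lie in $\theta(W)$.

These differences also generate $\theta(W)$. To see this, choose curves $\gamma_i$ in $P$ such that the vectors $\omega(\gamma_i'(0))$ form a basis of $W$. By the inverse function theorem, the sums $\sum_i\int_0^{t_i}\omega(\gamma_i'(t))\,dt$ cover a neighbourhood of $0$ in $W$, and this neighbourhood generates $W$.

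Thus, if $R$ is the union of such submanifolds $P_j$, with points $p_j\in P_j$ and associated spaces $W_j$, then
\[
\pi(R^\infty)=\pi(p_1)+\sum_j\theta(W_j)+\sum_j\Z\,(\pi(p_j)-\pi(p_1)).
\]
The preimage of this set under $\Phi$ is a coset of a tame group.
\end{proof}

The second algorithm propagates affine equations, in the manner of the algorithms in~\cite{BJO,JT16}. With nonlinear relations the numbers that occur can have exponentially many digits, so we store them as circuits, as in~\cite{ABKM}.

\begin{proposition}\label{prop:horn}
Let $\Gamma$ be a definable expansion of $(\C;+)$. Suppose that for every relation $R$ of $\Gamma$ and every pp-definable affine subspace $W$ of the same arity, $R\cap W$ is empty or dense in an affine subspace. Then $\CSP(\Gamma)$ is polynomial-time Turing reducible to ACIT.
\end{proposition}

\begin{figure}[h]
\centering\small
\fbox{\begin{tabular}{l}
// Input: an instance with variable set $V$, without equality constraints\\
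$X:=\C^V$\\
Repeat\\
\quad For each constraint $R(v_1,\dots,v_n)$\\
\qquad $W:=\{(x_{v_1},\dots,x_{v_n})\mid x\in X\}$\\
\qquad If $R\cap W=\emptyset$, reject\\
\qquad $W':=$ the affine hull of $R\cap W$\\
\qquad $X:=\{x\in X\mid(x_{v_1},\dots,x_{v_n})\in W'\}$\\
until $X$ no longer changes\\
Accept
\end{tabular}}
\caption{Affine propagation.}\label{fig:alg}
\end{figure}

\begin{proof}
Consider the algorithm in Figure~\ref{fig:alg}. The affine space $X$ always contains all solutions, so rejection is correct. Moreover, $X$ stays pp-definable: if it is, then $R\cap W$ is dense in $W'$ by hypothesis, so $W'=(R\cap W)^+$ is pp-definable. When the algorithm accepts, $R\cap W$ is dense in $W$ for every constraint. Each constraint then holds on a non-empty open subset of the irreducible space $X$, and these subsets have a common point. Every change lowers $\dim X$, so there are at most $|V|+1$ rounds.

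Let $L$ be a finitely generated field over which all relations are defined. We represent affine spaces by linear equations over $L$. Projections and intersections are computed by Gaussian elimination. For a fixed $R$, the emptiness of $R\cap W$ and the reduced echelon form of the equations of $W'$ are $L$-definable functions of the boundedly many coefficients of $W$. They are piecewise rational over $L$, and so take boundedly many field operations and zero tests. Altogether the algorithm performs polynomially many field operations and zero tests, starting from finitely many constants of $L$.

Write $L=\Q(t_1,\dots,t_r)(\alpha)$, with the $t_i$ algebraically independent and $\alpha$ integral over $\Z[t_1,\dots,t_r]$. Store each value as a fraction of two elements of $\Z[t_1,\dots,t_r][\alpha]$, whose coefficients in the power basis of $\alpha$ are gates of one growing circuit. A field operation adds boundedly many gates, and a zero test takes boundedly many ACIT queries.
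\end{proof}

\section{Zariski Closed Relations}\label{sec:closed}

We prove the hardness lemma in Section~\ref{sec:hard}, relate its conclusion to $\Gamma^{\lin}$ in Section~\ref{sec:hull}, and derive the classification in Section~\ref{sec:cc1}.

\subsection{A Hardness Criterion}\label{sec:hard}

The following chain condition is well known; compare the equations of Pillay and Srour~\cite{PS}.

\begin{lemma}\label{lem:chain}
Let $X$ and $P$ be varieties over $K$, and let $W\subseteq X\times P$ be closed. There is an $\ell$ with the following property. If $z_1,\dots,z_r\in X(K)$ and $p_1,\dots,p_r\in P(K)$ satisfy $(z_j,p_j)\notin W$ for all $j$ and $(z_j,p_i)\in W$ for all $i<j$, then $r\le\ell$.
\end{lemma}
\begin{proof}
Cover $X$ and $P$ by finitely many affine open sets. On a product $U\times U'$ of two of them, $W$ is defined by finitely many elements of $K[U]\otimes K[U']$. So for each $U$ there is a finite-dimensional space $E_U\subseteq K[U]$ such that every fibre $\{z\in U\mid(z,p)\in W\}$ is the zero set of a subspace $E_{U,p}\subseteq E_U$. If $z_j\in U$, then $E_{U,p_j}\not\subseteq\sum_{i<j}E_{U,p_i}$. Hence at most $\dim E_U$ indices $j$ have $z_j\in U$.
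\end{proof}

\begin{lemma}\label{lem:hard}
Let $X$ be a variety over $K$ with a Mal'tsev morphism $m\colon X^3\to X$. Let $\Delta$ be a template that contains the graph of a Mal'tsev operation, also written $m$, and let $\eta$ be a map from the domain of $\Delta$ to $X(K)$ that commutes with $m$. For each $n$-ary relation $R$ of $\Delta$, let $Y_R\subseteq X(K)^n$ be a closed set containing $\eta(R)$.

If $\CSP(\Delta)$ is not NP-hard, then for every finite $A$ there is a homomorphism $h\colon\Delta[A]\to\Delta$ such that
\begin{equation}\label{eq:good}
m\big(\eta h(a),\eta h(b),\eta h(c)\big)\in Y_R
\qquad\text{for all $R$ and all $a,b,c\in R\cap A^n$.}
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the conclusion fails for $A$. For every homomorphism $h\colon\Delta[A]\to\Delta$, fix a quadruple $(R,a,b,c)$ that violates~\eqref{eq:good}. Let $\ell$ be a bound from Lemma~\ref{lem:chain} that works for all $R$ and for both conditions
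\begin{equation}\label{eq:fam}
m(m(u,v,z),v,w)\in Y_R,\qquad m(w,v,m(u,v,z))\in Y_R,
\end{equation}
where $z$ is the point and $(u,v,w)$ is the parameter.

\medskip\noindent\emph{Bad pairs.}
Let $f\colon\Delta[A]^k\to\Delta$ be a homomorphism. Let $(R,a,b,c)$ be the quadruple fixed for its diagonal $x\mapsto f(x,\dots,x)$. For disjoint $I,J\subseteq[k]$, let $t(I,J)$ be the result of applying $\eta f$ to the list of $k$ tuples that has $a$ in the positions of $I$, $c$ in those of $J$, and $b$ elsewhere. Then $t(I,J)\in Y_R$. Put
\[
x_I=t(I,\emptyset),\qquad y_J=t(\emptyset,J),\qquad o=t(\emptyset,\emptyset).
\]
The map $f$ preserves the graph of $m$. The Mal'tsev identities therefore give, for disjoint $I$ and $J$,
\begin{equation}\label{eq:add}
m(x_I,o,x_J)=x_{I\cup J},\qquad m(y_I,o,y_J)=y_{I\cup J},\qquad m(x_I,o,y_J)=t(I,J).
\end{equation}
Now let $I,J\subseteq[k]$ be arbitrary. Call $(I,J)$ \emph{bad} if $m(x_I,o,y_J)\notin Y_R$, and call $I\cup J$ its \emph{support}. By~\eqref{eq:add}, no disjoint pair is bad. By the choice of the quadruple, $([k],[k])$ is bad.

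\medskip\noindent\emph{Claim 1. If $(I,J)$ is a bad pair that is minimal under componentwise inclusion, then $|I|,|J|\le\ell$.}

Let $I=\{i_1,\dots,i_r\}$, and put $u_j=x_{\{i_1,\dots,i_j\}}$ and $z_j=x_{\{i_{j+1},\dots,i_r\}}$. By~\eqref{eq:add} we have $m(u_j,o,z_j)=x_I$. For $i<j$ we have $m(u_i,o,z_j)=x_{I'}$ with $I'\subsetneq I$, and $(I',J)$ is not bad. Apply Lemma~\ref{lem:chain} to the first condition in~\eqref{eq:fam}, with points $z_j$ and parameters $(u_j,o,y_J)$. It gives $r\le\ell$. The bound on $|J|$ follows in the same way from the second condition.

\medskip\noindent\emph{Claim 2. At most $\ell$ bad pairs can have pairwise disjoint supports.}

Let $(I_j,J_j)$ be such pairs. Then $m(x_{I_j},o,y_{J_i})$ lies in $Y_R$ if and only if $i\ne j$. Apply Lemma~\ref{lem:chain} to the first condition in~\eqref{eq:fam}, with points $x_{I_j}$ and parameters $(o,o,y_{J_j})$.

\medskip
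Choose a maximal family of minimal bad pairs with pairwise disjoint supports, and let $\sel(f)$ be the union of these supports. By the two claims, $1\le|\sel(f)|\le2\ell^2$. Every bad pair contains a minimal one, so $\sel(f)$ meets the support of every bad pair.

Suppose that $g(s_1,\dots,s_k)=f(s_{\sigma(1)},\dots,s_{\sigma(k)})$ for some $\sigma\colon[k]\to[k]$. Then $f$ and $g$ have the same diagonal, and hence the same quadruple. It follows that if $(I,J)$ is bad for $g$, then $(\sigma^{-1}(I),\sigma^{-1}(J))$ is bad for $f$. Taking a bad pair with support inside $\sel(g)$, we obtain
\begin{equation}\label{eq:sel}
\sigma(\sel(f))\cap\sel(g)\neq\emptyset.
\end{equation}

\medskip\noindent\emph{The reduction.}
Take $k$ from Theorem~\ref{thm:lc} for some $\varepsilon<(2\ell^2)^{-2}$. Given a Label Cover instance, introduce a variable $f_w(s)$ for every vertex $w$ and every $s\in A^k$. Add the constraints which say that each $f_w$ is a homomorphism $\Delta[A]^k\to\Delta$. For each edge $(u,v)$ and each $s$, add the equality $f_v(s)=f_u(s\circ\sigma_{uv})$. Since $A$ and $k$ are fixed, the resulting instance of $\CSP(\Delta)$ has polynomial size.

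If a labelling $\lambda$ satisfies all edges, then $f_w(s)=s_{\lambda(w)}$ is a solution. Conversely, given a solution, label each $w$ with a uniformly random element of $\sel(f_w)$. By~\eqref{eq:sel}, each edge is satisfied with probability at least $(2\ell^2)^{-2}>\varepsilon$. Hence $\CSP(\Delta)$ is NP-hard.
\end{proof}

\subsection{Passing to Cosets}\label{sec:hull}

\begin{lemma}\label{lem:hull}
Let $\Gamma$ be a group template. If $\Gamma^+$ maps locally to $\Gamma$, then so does $\Gamma^{\lin}$, and hence $\CSP(\Gamma)=\CSP(\Gamma^{\lin})$.
\end{lemma}
\begin{proof}
Put $R_0=R$ and $R_{j+1}=R_j^+$, and let $\Gamma_j$ have the relations $R_j$. We show by induction that $\Gamma_j$ maps locally to $\Gamma$. Given a finite set $B$, choose a finite $A\supseteq B$ such that every tuple in $R_{j+1}\cap B^n$ has the form $m(a,b,c)$ with $a,b,c\in R_j\cap A^n$. A homomorphism $\Gamma_j[A]\to\Gamma$ preserves the graph of $m$, so it restricts to a homomorphism $\Gamma_{j+1}[B]\to\Gamma^+$. Its image is finite and therefore maps to $\Gamma$.

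As $R^\infty$ is the increasing union of the $R_j$, there is a homomorphism $e\colon\Gamma^\infty\to\Gamma^*$ to an ultrapower of $\Gamma$. The coset generated by the graph of $m$ contains $(x,1,z,xz)$, and it also contains
\[
m\big((1,1,z,z),(1,1,1,1),(x,1,1,x)\big)=(x,1,z,zx).
\]
Thus $e(xz)=e(x)e(1)^{-1}e(z)=e(zx)$. So $x\mapsto e(x)e(1)^{-1}$ is a group homomorphism with abelian image. Consequently $e$ factors through $\pi$ and induces a homomorphism $\Gamma^{\lin}\to\Gamma^*$.
\end{proof}

\subsection{Classification Result}\label{sec:cc1}

\begin{theorem}\label{thm:closed}
Let $G$ be a subgroup of an algebraic group over an arbitrary field, and let $\Gamma$ be a group template over $G$ whose relations are closed. Then $\CSP(\Gamma)$ is NP-hard or $\CSP(\Gamma)=\CSP(\Gamma^{\lin})$.
\end{theorem}
\begin{proof}
Suppose that $\CSP(\Gamma)$ is not NP-hard. Apply Lemma~\ref{lem:hard} with $\eta$ the inclusion and $Y_R$ the closure of $R$, so that $Y_R\cap G^n=R$. Given a finite set $B$, choose a finite $A\supseteq B$ such that every tuple in $R^+\cap B^n$ has the form $m(a,b,c)$ with $a,b,c\in R\cap A^n$. The homomorphism $h$ from the lemma satisfies $h(m(a,b,c))=m(h(a),h(b),h(c))\in R$. So $\Gamma^+$ maps locally to $\Gamma$, and Lemma~\ref{lem:hull} applies.
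\end{proof}

\begin{corollary}\label{cor:closed}
Let $\Gamma$ be a group template over $G$ whose relations are closed. Then $\CSP(\Gamma)$ is in P if $\Gamma^{\lin}$ maps locally to $\Gamma$, and is NP-hard otherwise, in each of the following cases.
\begin{enumerate}
\item $G$ is the group of real or complex points of an algebraic group.
\item $G$ is a finitely generated subgroup of an algebraic group over any field.
\item $G=(K^d;+)$ for a field $K$ of characteristic zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Hardness follows from Theorem~\ref{thm:closed}. In the first two cases, tractability follows from Proposition~\ref{prop:lin}.

In the third case, take a homomorphism $e\colon\Gamma^{\lin}\to\Gamma^*$, where $\Gamma^*$ is defined by the same polynomials over an ultrapower $K^*$ of $K$. For each non-empty $R$, the set $e(R^\infty)$ is a coset of an additive subgroup and lies in $R^*$. A polynomial that vanishes on $p+\Z v_1+\dots+\Z v_r$ also vanishes on $p+K^*v_1+\dots+K^*v_r$. Hence the $K^*$-affine hull $L_R$ of $e(R^\infty)$ lies in $R^*$. Put $L_R=\emptyset$ if $R$ is empty. Then $\Gamma\to((K^*)^d;L_R)\to\Gamma^*$, and the CSP of the middle structure is in P by Lemma~\ref{lem:mixed}.
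\end{proof}

In particular, any finite set of Diophantine equations, added to $(\Z;+)$ or to $(\Q;+)$, gives a CSP that is in P or NP-hard. The corollary also covers affine templates, since only the operation $xy^{-1}z$ is required.

\section{First-Order Definable Relations}\label{sec:fo}

We now allow all definable relations. Section~\ref{sec:images} gives the form of Lemma~\ref{lem:hard} that we need. Section~\ref{sec:punct} studies the obstruction to linearity, and Section~\ref{sec:cc2} contains the classification.

\subsection{Images of pp-Definable Relations}\label{sec:images}

Let $F$ be $\R$ or $\C$, and let $X$ be a variety over $F$ with a Mal'tsev morphism $m$. Let $\Gamma$ be a template on $X(F)$ with definable relations, among them the graph of $m$. Fix a countable elementary subfield $K_0$ of $F$ over which everything is defined. Fix also an $\aleph_1$-saturated elementary extension $K$ of $F$; for $F=\C$ we take $K=\C$. The subscripts $0$ and $K$ denote interpretations over these two fields. The templates $\Gamma_0$, $\Gamma$ and $\Gamma_K$ have the same CSP.

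\begin{proposition}\label{prop:image}
Suppose that $\CSP(\Gamma)$ is not NP-hard. For every non-empty pp-definable relation $S$ there is a homomorphism $e\colon\Gamma_0\to\Gamma_K$ such that the closure $Z$ of $e(S_0)$ is preserved by $m$.
\end{proposition}
\begin{proof}
Add $S$ to the template. The Zariski topology is Noetherian, so we can choose a homomorphism $\eta\colon\Gamma_0\to\Gamma_K$ for which the closure $Z$ of $\eta(S_0)$ is minimal. Apply Lemma~\ref{lem:hard} to $\Gamma_0$ and $\eta$, with $Y_S=Z$ and with the whole space for every other $Y_R$.

Consider the following conditions on a map $e\colon X(K_0)\to X(K)$: it is a homomorphism, and $m(e(a),e(b),e(c))\in Z$ for all $a,b,c\in S_0$. These are countably many first-order conditions on the values of $e$. Any finitely many of them are satisfied by a map $\eta h$ from the lemma. By saturation, some $e$ satisfies them all.

Taking $a=b=c$ shows that $e(S_0)\subseteq Z$, so $e(S_0)$ is dense in $Z$ by minimality. Hence $m$ sends a dense subset of $Z^3$ into $Z$, and so $m(Z^3)\subseteq Z$.
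\end{proof}

Homomorphisms preserve pp-definable relations, so $e(S_0)\subseteq S_K$. In particular, $S_K\cap Z$ is dense in $Z$. As a first application, we remove the group from the complex case of Corollary~\ref{cor:closed}.

\begin{corollary}\label{cor:maltsev}
Let $\Gamma$ be a template on a complex variety $X$ whose relations are closed and include the graph of a Mal'tsev morphism $m$. Then $\CSP(\Gamma)$ is in P or NP-hard.
\end{corollary}
\begin{proof}
Suppose that it is not NP-hard. Apply Proposition~\ref{prop:image} to the product of $X$ and all non-empty relations. The closure $B$ of $e(X(K_0))$ and the closures $Z_R$ of the sets $e(R_0)$ are then preserved by $m$, and $Z_R\subseteq R$. For the graph of $m$, this closure is the graph of $m$ on $B$. So $m$ commutes with itself on $B$.

It is well known that such a Mal'tsev operation equals $x-y+z$ in the abelian group defined by $x+y=m(x,o,y)$, for any fixed $o\in B$. Thus $B$ is a commutative algebraic group and the non-empty $Z_R$ are closed cosets. We have $\Gamma_0\to(B;Z_R)\to\Gamma$, and Proposition~\ref{prop:lin} applies to the middle structure.
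\end{proof}

\subsection{Punctured Relations}\label{sec:punct}

We first reduce to abelian groups.

\begin{lemma}\label{lem:ab}
Let $G$ be a subgroup of an algebraic group, and let $\Gamma$ be any expansion of $(G;\cdot)$. If $\CSP(\Gamma)$ is not NP-hard, then $\CSP(\Gamma)=\CSP(\Gamma^{\ab})$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:hard} with $\eta$ the inclusion. For the graph of multiplication, let $Y_R$ be the graph of multiplication of the ambient group; for the other relations, take the whole space. Let $A$ be finite with $1\in A$, and let $x,y\in A$. We have $h(1)=1$, so~\eqref{eq:good} for the tuples $(1,y,y)$, $(1,1,1)$ and $(x,1,x)$ says that $h(x)h(y)=h(y)h(x)$. By compactness there is a homomorphism $\Gamma\to\Gamma^*$ with abelian image, and it factors through $\Gamma^{\ab}$.
\end{proof}

Over an abelian group, call a relation $S$ \emph{punctured} if $0\in S^+$ and $0\notin S$.

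\begin{lemma}\label{lem:punct}
Let $\Gamma$ be an expansion of an abelian group $(G;+)$ in which no punctured relation is pp-definable. Then $\CSP(\Gamma)=\CSP(\Gamma^{\lin})$.
\end{lemma}
\begin{proof}
Consider an instance with variable set $V$ and constraints $R_i(v_i)$, where each $v_i$ is a tuple of variables. The relation
\[
S=\{(r_i-x(v_i))_i\mid x\in G^V,\ r_i\in R_i\}
\]
is pp-definable, and it contains $0$ exactly when the instance is satisfiable in $\Gamma$. If $x$ is a solution in $\Gamma^+$, then $x(v_i)=a_i-b_i+c_i$ with $a_i,b_i,c_i\in R_i$. This shows that $0\in S^+$, and hence $0\in S$. So $\Gamma^+$ maps locally to $\Gamma$, and Lemma~\ref{lem:hull} applies.
\end{proof}

In the next two lemmas, $\Gamma$ is a definable expansion of a commutative algebraic group, $\CSP(\Gamma)$ is not NP-hard, and $S$ is pp-definable and punctured. In this situation the set $Z$ from Proposition~\ref{prop:image} is a coset that contains $e(S_0^+)$, and so contains $0$. Therefore
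\begin{equation}\label{eq:dense}
\text{there is a closed subgroup $Z$ such that $S_K\cap Z$ is dense in $Z$.}
\end{equation}

\begin{lemma}\label{lem:torsion}
This situation cannot occur if $G$ is a closed subgroup of a real torus $(S^1)^N$, or a complex group with no algebraic subgroup isomorphic to $(\C;+)$.
\end{lemma}
\begin{proof}
We first show that $0$ lies in the coset generated by the torsion points of $S$.

In the complex case, \eqref{eq:dense} shows that $S$ contains a non-empty open subset $U$ of the identity component $Z^0$ of $Z$. The set $\{(a,b)\in U^2\mid a+b\in U\}$ is non-empty and open in $Z^0\times Z^0$, so it contains a torsion point $(a,b)$. Then $0=a-(a+b)+b$.

In the real case, $Z$ is cut out by characters, because over $K(\sqrt{-1})$ its closure is a closed subgroup of a split torus. Hence the identity component of $Z$ is $T(K)$ for a torus $T$ defined over $\R$. This set is irreducible, and $S_K\cap T(K)$ is dense in it.

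Take a quantifier-free definition of $S$. By density, some point of $S_K\cap T(K)$ is a zero only of those polynomials in the definition that vanish on all of $T(K)$. This point is interior to $S_K\cap T(K)$ in the Euclidean topology of $T(K)$. Having an interior point is a first-order property, so $S\cap T(\R)$ has an interior point too. Choose an interior point $a$ that is torsion. For large $j$ there is a $b\in T(\R)$ with $jb=-a$ that is so close to $0$ that $a+b\in S$. Both $a$ and $a+b$ are torsion, and the coset they generate contains $a+jb=0$.

In both cases, for a suitable $q$, the relation $S'=\{x\in S\mid qx=0\}$ is pp-definable and finite, and $0\in(S')^\infty$. Apply Proposition~\ref{prop:image} to $S'$. The finite set $e(S'_0)$ equals its closure, so it is a coset and contains $e(0)=0$. But $e(S'_0)\subseteq S_K$ and $0\notin S_K$, a contradiction.
\end{proof}

Over $(\C;+)$ punctured relations do occur in tractable templates; an example is $x\neq0$. They force the following structure.

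\begin{lemma}\label{lem:affine}
In the same situation with $G=(\C;+)$, every non-empty pp-definable relation is dense in an affine subspace.
\end{lemma}
\begin{proof}
The subgroup $Z$ in~\eqref{eq:dense} is a linear subspace, and it is non-zero because $0\notin S$. So $S$ omits $0$ and contains all but finitely many points of some line through $0$. Choose a pp-definable relation $N$ of least arity $n$ with these two properties. We claim that $n=1$.

There is a $q$ such that every line through $0$ that meets $N$ in at least $q$ points meets it in a cofinite set. Put $N'=\{x\mid x,2x,\dots,qx\in N\}$. This relation is pp-definable, non-empty and omits $0$. If $x\in N'$, then all but finitely many points of $\C x$ lie in $N'$. Suppose that $n>1$. If some point of $N'$ has last coordinate $0$, then $\{x\mid(x,0)\in N'\}$ contradicts the minimality of $n$. Otherwise the projection of $N'$ to the last coordinate does. So $N$ is a cofinite subset of $\C$ that omits $0$.

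It follows that every homomorphism $e\colon\Gamma_0\to\Gamma$ is injective. Indeed, each $x\neq0$ has an integer multiple $jx\in N$, and then $je(x)\in N$, so $e(x)\neq0$.

Now let $P\subseteq\C^n$ be any non-empty pp-definable relation. By Proposition~\ref{prop:image} there is an $e$ such that $e(P_0)$ is dense in an affine subspace $W$. Choose a coordinate projection $p\colon\C^n\to\C^d$ that is bijective on $W$, and put $L=P_0^\infty$. Then $e(L)\subseteq W$. Since $e$ is injective and commutes with $p$, the projection $p$ is injective on $L$.

The set $p(P)$ is dense in $\C^d$, because it contains $p(e(P_0))$. By elementarity, $p(P_0)$ is a dense constructible subset of $K_0^d$, and so $p(P_0^+)=K_0^d$. As $P_0^+\subseteq L$ and $p$ is injective on $L$, we conclude that $L=P_0^+$. Thus $L$ is a constructible coset, and hence an affine subspace of $K_0^n$. The projection $p$ maps it isomorphically onto $K_0^d$, so $P_0$ is dense in $L$. The same then holds over $\C$.
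\end{proof}

\subsection{Classification Result}\label{sec:cc2}

\begin{theorem}\label{thm:torsion}
Let $G$ be a compact Lie group, or a complex algebraic group such that $G^{\ab}$ has no algebraic subgroup isomorphic to $(\C;+)$. Let $\Gamma$ be an expansion of $(G;\cdot)$ by finitely many definable relations. Then $\CSP(\Gamma)$ is in P if $\Gamma^{\lin}$ maps locally to $\Gamma$, and is NP-hard otherwise.
\end{theorem}
\begin{proof}
Tractability follows from Proposition~\ref{prop:lin}. For the converse, suppose that $\CSP(\Gamma)$ is not NP-hard. By Lemma~\ref{lem:ab} it equals $\CSP(\Gamma^{\ab})$.

In the complex case, $\pi$ is a morphism of algebraic groups. In the compact case, finitely many characters of $G$ embed $G^{\ab}$ in a real torus, and these characters are polynomial functions on $G$. In both cases the relations of $\Gamma^{\ab}$ are definable. By Lemma~\ref{lem:torsion}, no punctured relation is pp-definable in $\Gamma^{\ab}$. Lemma~\ref{lem:punct} gives $\CSP(\Gamma)=\CSP(\Gamma^{\lin})$.
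\end{proof}

\begin{theorem}\label{thm:add}
Let $\Gamma$ be an expansion of $(\C;+)$ by finitely many relations definable in the field $\C$. Then at least one of the following holds:
\begin{itemize}
\item $\CSP(\Gamma)=\CSP(\Gamma^{\lin})$, and this problem is in P;
\item every non-empty pp-definable relation is dense in an affine subspace, and $\CSP(\Gamma)$ is polynomial-time Turing reducible to ACIT;
\item $\CSP(\Gamma)$ is NP-hard.
\end{itemize}
In particular, $\CSP(\Gamma)$ is in BPP or NP-hard.
\end{theorem}
\begin{proof}
Suppose that $\CSP(\Gamma)$ is not NP-hard. If no punctured relation is pp-definable, use Lemma~\ref{lem:punct} and Proposition~\ref{prop:lin}. Otherwise, use Lemma~\ref{lem:affine} and Proposition~\ref{prop:horn}.
\end{proof}

The upper bound in the second case is attained.

\begin{corollary}\label{cor:pit}
Some definable expansion of $(\C;+)$ has a CSP that is polynomial-time Turing equivalent to ACIT. Consequently, if $\mathrm{NP}\neq\mathrm{RP}$, then the CSPs of definable expansions of $(\C;+)$ are all in P or NP-hard if and only if ACIT is in P.
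\end{corollary}
\begin{proof}
Let $\Gamma=(\C;+,\{1\},R)$, where $R(x,u,y,v,z,w,s,d)$ is defined by
\[
(u=x^2\wedge v=y^2)\ \rightarrow\ \big(z=xy\wedge w=z^2\wedge s=(x+y)^2\wedge d=(x-y)^2\big).
\]
Let $W\subseteq\C^8$ be an affine subspace. If the premise fails somewhere on $W$, then $R\cap W$ is dense in $W$. Otherwise $x$ and $y$ are constant on $W$, because a parabola contains no line, and then $R\cap W$ is empty or affine. By Proposition~\ref{prop:horn}, $\CSP(\Gamma)$ reduces to ACIT.

Conversely, take a circuit with input $1$ and operations $+,-,\times$. Give each gate two variables, for its value and for the square of its value, and set both to $1$ at the input. At any other gate, one $R$-constraint and at most one addition constraint force these two variables to take the intended values. The unused positions of $R$ receive fresh variables. Finally add $x+x=x$ for the output value $x$. The instance is satisfiable exactly when the circuit evaluates to zero.

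If ACIT is in P, the dichotomy follows from Theorem~\ref{thm:add}. If the dichotomy holds, then $\CSP(\Gamma)$ is in P or NP-hard. The latter would give $\mathrm{NP}\subseteq\mathrm{BPP}$ and hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The authors of~\cite{BJO} asked which polymorphisms account for tractability over $(\Q;+)$. For the templates of Corollary~\ref{cor:closed} and Theorem~\ref{thm:torsion}, the corresponding question has a simple answer. A homomorphism $e\colon\Gamma^{\lin}\to\Gamma^*$ gives the homomorphism $(x,y,z)\mapsto e(\pi(xy^{-1}z))$ from $\Gamma^3$ to $\Gamma^*$. Thus tractability comes from the Mal'tsev operation followed by a homomorphism.

The classification leaves three cases open.

First, Theorem~\ref{thm:closed} holds in every characteristic, but we have not given an algorithm for $\CSP(\Gamma^{\lin})$ over algebraically closed fields of positive characteristic. This calls for linear algebra over rings of twisted polynomials.

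Second, we have not classified all constructible expansions of groups such as $\C^2$ or $\C\times\C^\times$. Proposition~\ref{prop:image} applies to them. However, a homomorphism may now identify some of the values produced by a nonlinear Horn clause while keeping others apart, and we do not know how to recognise such identifications efficiently.

Third, semialgebraic expansions of non-compact groups include convex feasibility problems such as second-order cone programming. Proposition~\ref{prop:image} gives a necessary condition for their tractability, but it does not settle the complexity of these problems.

\end{document}
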